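\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{A factor of two in the Chv\'atal--Erd\H{o}s problem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The independence number $\alpha(D)$ of a digraph $D$ is the largest size of a set of pairwise non-adjacent vertices. Jackson and Ordaz [Discrete Math. 84 (1990) 241--254] asked what connectivity, in terms of $\alpha(D)$, forces a Hamiltonian cycle. For the larger parameter $\alpha_2(D)$, in which only 2-cycles count as adjacencies, they conjectured that connectivity $\alpha_2(D)+1$ is enough. We show that the corresponding statement for $\alpha(D)$ fails for every value $a\geq 2$ of the independence number, and by a factor that tends to two: there are arbitrarily large non-Hamiltonian $(2a-1)$-connected digraphs with independence number $a$. The factor two remains when 2-cycles and small degrees are excluded: there are non-Hamiltonian $(2a-2)$-connected oriented graphs with independence number $a$ and arbitrarily large minimum semidegree.
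\end{abstract}

\section{Introduction}

Sufficient conditions for Hamiltonian cycles are a classical topic in graph theory. A (di)graph is \textbf{Hamiltonian} if it has a (directed) cycle through all of its vertices. It is \textbf{$k$-connected} if its order exceeds $k$ and it stays (strongly) connected whenever fewer than $k$ vertices are removed. Its \textbf{independence number} $\alpha$ is the largest size of a set of pairwise non-adjacent vertices. For graphs, these three notions are tied together by a theorem of Chv\'atal and Erd\H{o}s.

\begin{theorem}\label{ce}
\cite{CE} Every $k$-connected graph $G$ on at least three vertices with $\alpha(G)\leq k$ is Hamiltonian.
\end{theorem}

The independence number also controls spanning structures in digraphs. In 1959, Camion \cite{Camion} proved that strongly connected tournaments are Hamiltonian, and the same holds for all 1-connected digraphs with independence number one. Gallai and Milgram \cite{GM} showed that the vertices of any digraph $D$ can be partitioned into at most $\alpha(D)$ paths. If $D$ is strongly connected and $\alpha(D)\geq 2$, then $\alpha(D)-1$ paths are enough. This is due to Chen and Manalastas \cite{CM} for $\alpha(D)=2$ and to Thomass\'e \cite{Thomasse} in general.

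A directed version of Theorem \ref{ce} has been harder to find. Let $\alpha_2(D)$ be the largest size of a vertex set of $D$ that contains no 2-cycle, so that $\alpha(D)\leq\alpha_2(D)$. In 1987, Jackson \cite{Jackson} proved that $D$ is Hamiltonian if its connectivity is large enough in terms of $\alpha_2(D)$. Jackson and Ordaz proposed that the undirected bound only has to be raised by one.

\begin{conjecture}\label{jo}
\cite{JO} Every $(\alpha_2(D)+1)$-connected digraph $D$ is Hamiltonian.
\end{conjecture}

They also raised the question for the ordinary independence number, which K\"uhn and Osthus repeated in their survey \cite{KO}. Let $f(a)$ be the least $k$ such that every $k$-connected digraph $D$ with $\alpha(D)\leq a$ is Hamiltonian, with $f(a)=\infty$ if there is no such $k$. For recent work on Hamiltonian cycles in digraphs of bounded independence number, see \cite{recent}. Complete bipartite digraphs give $f(a)\geq a$, and examples of Thomassen and of Chakroun (see \cite{JO}) give $f(2)\geq 3$ and $f(3)\geq 4$. We are aware of no better lower bounds. All of them are consistent with the following strong form of Conjecture \ref{jo}, which to our knowledge was open for every $a\geq 2$.

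\begin{problem}\label{prob}
Is $f(a)\leq a+1$? That is, is every $(a+1)$-connected digraph with independence number at most $a$ Hamiltonian?
\end{problem}

For $a=1$ the answer is yes, by Camion's theorem. We prove that it is no for every other value of $a$, and that no bound of the form $a+o(a)$ is valid.

\begin{theorem}\label{main1}
Let $a$ and $k$ be integers with $2\leq a\leq k\leq 2a-1$. For infinitely many $n$, there is a $k$-connected digraph $D$ of order $n$ with $\alpha(D)=a$ such that
\begin{itemize}[itemsep=0pt, topsep=3pt, parsep=2pt]
\item[(i)] $D$ is not Hamiltonian, and every cycle of $D$ has at most $\frac{k}{2a}n+5a^2$ vertices;
\item[(ii)] every partition of $V(D)$ into paths has at least $\frac{2a-k}{3}$ paths.
\end{itemize}
In particular, $f(a)\geq 2a$ for every $a\geq 2$.
\end{theorem}

For $a\geq 4$, the choice $k=2a-4$ gives $(2a-4)$-connected digraphs with independence number $a$ that have no Hamiltonian path. The choice $k=a$ gives digraphs that satisfy the hypothesis of Theorem \ref{ce}, although their longest cycles contain at most about half of the vertices and at least $a/3$ disjoint paths are needed to cover them.

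The digraphs in Theorem \ref{main1} have 2-cycles and vertices of out-degree $k$. Our second result removes both features at the cost of one unit of connectivity. It answers Problem \ref{prob} negatively for oriented graphs, for every $a\geq 3$ and under any fixed lower bound on the minimum semidegree $\delta^0$.

\begin{theorem}\label{main2}
For all integers $a\geq 2$ and $d\geq 1$, there is a non-Hamiltonian $(2a-2)$-connected oriented graph $D$ with $\alpha(D)=a$ and $\delta^0(D)\geq d$.
\end{theorem}

Both proofs use a tournament that we call a barrier. It contains a path that adds one to the connectivity of the surrounding digraph, but that no Hamiltonian cycle can traverse. The barrier must still be visited, and the visit uses up a connection elsewhere. So each barrier is worth two units of connectivity and costs only one unit of independence. To build it, we place a whole out-neighbourhood on a path without forward chords, so that traversing the path exhausts the neighbourhood. Zhou and Yan \cite{ZY} used this device to construct highly connected tournaments that are not $k$-linked.

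Our results are lower bounds, and we do not know whether $f(a)=2a$ for all $a\geq 2$. They do not refute Conjecture \ref{jo} itself, because $\alpha_2$ exceeds the connectivity in all of our examples.

Section 2 fixes the notation. Section 3 introduces barriers and proves Theorem \ref{main1}. Section 4 proves Theorem \ref{main2}.

\section{Basic terminology}

For standard terms we refer to \cite{BG}. We write $\boldsymbol{[a]}=\{1,\ldots,a\}$. Digraphs are finite and have neither loops nor parallel arcs, but they may have 2-cycles. An \textbf{oriented graph} is a digraph without 2-cycles, and a \textbf{tournament} is an oriented graph in which any two vertices are adjacent. The \textbf{minimum semidegree} $\boldsymbol{\delta^0(D)}$ is the smallest in-degree or out-degree of a vertex of $D$. For $F\subseteq V(D)$, the digraph $\boldsymbol{D\setminus F}$ is obtained by removing the vertices of $F$.

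We write $\boldsymbol{x\to y}$ if $xy$ is an arc. For disjoint vertex sets $X$ and $Y$, the notation $\boldsymbol{X\Rightarrow Y}$ means that $x\to y$ whenever $x\in X$ and $y\in Y$. In each construction, the listed arcs are the only arcs.

Paths and cycles are directed and repeat no vertex, and a path may consist of a single vertex. \textbf{Disjoint} always means vertex-disjoint. A collection of paths \textbf{uses} an arc if the arc lies on one of its paths.

\section{Counterexamples}

We start with the building block. Let $m\geq 2$ and $N\geq 1$ be integers. Take a path $P=v_1v_2\cdots v_{2m}$, and put
\[
s=v_1,\qquad t=v_{2m},\qquad L=\{v_1,\ldots,v_m\},\qquad U=\{v_{m+1},\ldots,v_{2m}\}.
\]
Let $A$ and $B$ be two disjoint sets, each consisting of $N$ new vertices. An \textbf{$(m,N)$-barrier} is a tournament $T$ on $V(P)\cup A\cup B$ with the following arcs.
\begin{itemize}[itemsep=0pt, topsep=3pt, parsep=2pt]
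\item[(A1)] $v_p\to v_{p+1}$ for $p\in[2m-1]$, and $v_q\to v_p$ whenever $q\geq p+2$.
\item[(A2)] $U\Rightarrow A\cup B\Rightarrow L$ and $A\Rightarrow B$. Each of $A$ and $B$ induces an arbitrary tournament.
\end{itemize}

\begin{property}\label{block}
Let $\mathcal Q$ be a collection of disjoint paths in $T$, and let $Q\in\mathcal Q$.
\begin{itemize}[itemsep=0pt, topsep=3pt, parsep=2pt]
\item[(i)] If $Q$ starts at $s$ and $V(Q)\not\subseteq L$, then $\mathcal Q$ uses no arc from $B$ to $L$.
\item[(ii)] If $Q$ ends at $t$ and $V(Q)\not\subseteq U$, then $\mathcal Q$ uses no arc from $U$ to $A$.
\end{itemize}
\end{property}

\begin{proof}
(i) For $p\leq m$, every out-neighbour of $v_p$ in $T$ other than $v_{p+1}$ precedes $v_p$ on $P$. By induction on $p$, the path $Q$ therefore begins with $v_1v_2\cdots v_{m+1}$. The other paths of $\mathcal Q$ avoid $L$. Hence every arc used by $\mathcal Q$ with head in $L$ is an arc of $P$.

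(ii) For $p\geq m+1$, every in-neighbour of $v_p$ in $T$ other than $v_{p-1}$ comes after $v_p$ on $P$. So $Q$ ends with $v_mv_{m+1}\cdots v_{2m}$, and every arc used by $\mathcal Q$ with tail in $U$ is an arc of $P$.
\end{proof}

Define the \textbf{weight} of a path $Q$ in $T$ by
\[
w(Q)=\begin{cases}
1 & \text{if $Q$ neither starts at $s$ nor ends at $t$},\\
-1 & \text{if $Q$ starts at $s$ and ends at $t$},\\
0 & \text{otherwise}.
\end{cases}
\]
For a collection $\mathcal Q$ of disjoint paths in $T$, let $w(\mathcal Q)=\sum_{Q\in\mathcal Q}w(Q)$. Consider two types of arcs, those from $U$ to $A$ and those from $B$ to $L$, and let $c(\mathcal Q)\in\{0,1,2\}$ be the number of these types that $\mathcal Q$ uses.

\begin{property}\label{weight}
Let $\mathcal Q$ be a collection of disjoint paths in $T$.
\begin{itemize}[itemsep=0pt, topsep=3pt, parsep=2pt]
\item[(i)] If $\mathcal Q$ has a path of weight $-1$, then $c(\mathcal Q)=0$.
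\item[(ii)] If $c(\mathcal Q)=2$, then $\mathcal Q$ has a path of weight $1$.
\item[(iii)] $c(\mathcal Q)\leq w(\mathcal Q)+1$.
\end{itemize}
\end{property}

\begin{proof}
(i) A path from $s$ to $t$ lies neither within $L$ nor within $U$, so both parts of Property \ref{block} apply.

(ii) Some $Q\in\mathcal Q$ contains a vertex of $A$, and hence lies neither within $L$ nor within $U$. Since both types of arcs are used, Property \ref{block} shows that $Q$ cannot start at $s$ and cannot end at $t$.

(iii) At most one path of $\mathcal Q$ has weight $-1$. If there is such a path, then $w(\mathcal Q)\geq -1$, and $c(\mathcal Q)=0$ by (i). Otherwise all weights are non-negative. The inequality is then clear if $c(\mathcal Q)\leq 1$, and it follows from (ii) if $c(\mathcal Q)=2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.}
Let $m=k+1$, and let $N\geq 1$ be arbitrary. Take disjoint $(m,N)$-barriers $T_1,\ldots,T_a$, and denote the parts of $T_i$ by $P_i$, $s_i$, $t_i$, $L_i$, $U_i$, $A_i$ and $B_i$. Take also a set $S$ of $k-a$ new vertices inducing a tournament, where $S$ is empty if $k=a$. The digraph $D$ is obtained by adding the following arcs.
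\begin{itemize}[itemsep=0pt, topsep=3pt, parsep=2pt]
\item[(B1)] $L_i\cup A_i\Rightarrow S\Rightarrow U_i\cup B_i$ for every $i\in[a]$.
\item[(B2)] $V(P_j)\Rightarrow\{s_i\}$ and $\{t_i\}\Rightarrow V(P_j)$ for all distinct $i,j\in[a]$.
\end{itemize}
None of these arcs enters a set $A_i$ or leaves a set $B_i$. Thus, in $D$,
\begin{equation}\label{closed}
\text{every arc entering $A_i$ comes from $U_i$, and every arc leaving $B_i$ goes to $L_i$.}
\end{equation}
We call the $2a$ sets $A_1,B_1,\ldots,A_a,B_a$ the \textbf{cores} of $D$. The theorem will follow from Claims \ref{cla1}--\ref{cla3}.

\begin{claim}\label{cla1}
$\alpha(D)=a$.
\end{claim}

\begin{proof}
The sets $V(T_1)\cup S,V(T_2),\ldots,V(T_a)$ partition $V(D)$, and each induces a tournament. So $\alpha(D)\leq a$. One vertex from each $A_i$ gives an independent set of size $a$.
\end{proof}

\begin{claim}\label{cla2}
$D$ is $k$-connected.
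\end{claim}

\begin{proof}
Clearly $D$ has more than $k$ vertices. Let $F\subseteq V(D)$ with $|F|\leq k-1$, and put $W=\bigcup_{i\in[a]}V(P_i)$. By (A2) and (B1), every vertex outside $W$ has at least $m$ in-neighbours and at least $m$ out-neighbours in $W$. As $m>|F|$, it suffices to prove that $W\setminus F$ lies in one strong component of $D\setminus F$.

The $a$ sets $V(P_i)$ and the $k-a$ one-element subsets of $S$ are $k$ pairwise disjoint sets. One of them is disjoint from $F$.

Suppose first that $V(P_i)\cap F=\emptyset$ for some $i$. Then $P_i$ and the arc $t_is_i$ form a cycle in $D\setminus F$. By (B2), every vertex $v\in W\setminus V(P_i)$ satisfies $t_i\to v\to s_i$. So all of $W\setminus F$ lies in the strong component that contains this cycle.

Suppose next that there is a vertex $z\in S\setminus F$. By (A1), each vertex of $U_j$ has at least $m-1=k$ out-neighbours in $L_j$, and each vertex of $L_j$ has at least $k$ in-neighbours in $U_j$. Hence every vertex of $W\setminus F$ is an end of an arc $uv$ with $u\in U_j\setminus F$ and $v\in L_j\setminus F$ for some $j$. By (B1), $zuvz$ is a cycle in $D\setminus F$. So all of $W\setminus F$ lies in the strong component that contains $z$.
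\end{proof}

\begin{claim}\label{cla3}
Every cycle of $D$ meets at most $k$ cores. For every $p\geq 1$, any $p$ disjoint paths of $D$ together meet at most $k+3p$ cores.
\end{claim}

\begin{proof}
A cycle contained in one barrier meets at most $2\leq k$ cores. We treat the remaining cases together. Let $R$ be either the union of $p$ disjoint paths, or a cycle that is not contained in one barrier. In the second case put $p=0$. We show that $R$ meets at most $k+3p$ cores.

For $i\in[a]$, let $\mathcal Q_i$ consist of the maximal subpaths of $R$ that lie in $T_i$. This is a collection of disjoint paths in $T_i$, and it uses every arc of $R$ that has both ends in $T_i$. Let $q$ be the total number of paths in $\mathcal Q_1,\ldots,\mathcal Q_a$. Let $\sigma$ be the number of these paths that start in $\{s_1,\ldots,s_a\}$, and let $\tau$ be the number that end in $\{t_1,\ldots,t_a\}$.

We sort the paths $Q\in\mathcal Q_i$, for all $i\in[a]$, by the predecessor on $R$ of their first vertex.
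\begin{itemize}[itemsep=0pt, topsep=3pt, parsep=2pt]
\item There is no predecessor. This happens for at most $p$ paths.
\item The predecessor lies in $S$. This happens for at most $|S|=k-a$ paths.
\item The predecessor lies in a barrier $T_j$. Then $j\neq i$ by the maximality of $Q$, so the predecessor is the last vertex of a path $Q'\in\mathcal Q_j$. By (B2), either $Q$ starts at $s_i$ or $Q'$ ends at $t_j$. Different paths $Q$ give different paths $Q'$, so this happens for at most $\sigma+\tau$ paths.
\end{itemize}
Consequently,
\begin{equation}\label{total}
\sum_{i\in[a]}w(\mathcal Q_i)=q-\sigma-\tau\leq k-a+p.
\end{equation}

If $R$ meets $A_i$, then by (\ref{closed}) either $\mathcal Q_i$ uses an arc from $U_i$ to $A_i$, or one of the $p$ paths of $R$ starts in $A_i$. If $R$ meets $B_i$, then either $\mathcal Q_i$ uses an arc from $B_i$ to $L_i$, or one of the $p$ paths of $R$ ends in $B_i$. By Property \ref{weight}(iii) and (\ref{total}), the number of cores that $R$ meets is therefore at most
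\[
\sum_{i\in[a]}c(\mathcal Q_i)+2p\leq a+\sum_{i\in[a]}w(\mathcal Q_i)+2p\leq k+3p. \qedhere
\]
\end{proof}

There are $2a>k$ cores, so $D$ is not Hamiltonian by Claim \ref{cla3}. The number of vertices outside the cores is $2a(k+1)+k-a\leq 5a^2$, and the order $n$ of $D$ is at least $2aN$. Hence every cycle has at most $kN+5a^2\leq\frac{k}{2a}n+5a^2$ vertices, which proves (i). If $p$ paths partition $V(D)$, then they meet all the cores, so $2a\leq k+3p$. This proves (ii). Since $N$ was arbitrary, we obtain infinitely many orders $n$. \hfill$\square$

\section{Proof of Theorem \ref{main2}}

\subsection{Preliminary}

Besides barriers, we need tournaments with large connectivity and large minimum semidegree. For $r\geq 1$, let $R_r$ be the tournament on $\mathbb Z_{2r+1}$ in which $x\to x+j$ for all $j\in[r]$. The following fact is well known.

\begin{fact}\label{rot}
The tournament $R_r$ is $r$-connected, and $\delta^0(R_r)=r$.
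\end{fact}

\begin{proof}
Every in-degree and every out-degree equals $r$. If fewer than $r$ vertices are removed, then each remaining vertex has an arc to the next remaining vertex in the cyclic order. These arcs form a cycle through all remaining vertices.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\noindent\textbf{Sketch of proof.}
We take two highly connected tournaments, on sets $X$ and $Y$ with $Y\Rightarrow X$, and provide $2a-2$ disjoint routes from $X$ to $Y$. Half of the routes pass through barriers, and a Hamiltonian cycle cannot use them. On the other hand, each barrier makes the cycle move from $Y$ to $X$, after which it must return. This occupies the other $a-1$ routes, and one further vertex then cannot be visited.

\medskip
\noindent\textbf{Proof of Theorem \ref{main2}.}
Let $r=\max\{2a-2,d\}$. Take disjoint $(r,1)$-barriers $T_1,\ldots,T_{a-1}$, with their parts named as in Section 3. Take also two copies of $R_r$ on new vertex sets $X$ and $Y$, a set $S$ of $a-1$ new vertices inducing a tournament, and one new vertex $z$. Choose distinct vertices $x_1,\ldots,x_{a-1}\in X$ and $y_1,\ldots,y_{a-1}\in Y$. The digraph $D$ is obtained by adding the following arcs.
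\begin{itemize}[itemsep=0pt, topsep=3pt, parsep=2pt]
\item[(C1)] $Y\Rightarrow X\Rightarrow S\Rightarrow Y$ and $Y\cup S\Rightarrow\{z\}\Rightarrow X$.
\item[(C2)] For $i\in[a-1]$, all arcs from $V(P_i)$ to $X$, except that $s_ix_i$ is replaced by $x_is_i$.
\item[(C3)] For $i\in[a-1]$, all arcs from $Y$ to $V(P_i)$, except that $y_it_i$ is replaced by $t_iy_i$.
\end{itemize}
No pair of vertices receives two arcs, so $D$ is an oriented graph. No arc in (C1)--(C3) is incident with $A_i\cup B_i$, so (\ref{closed}) holds for every $i\in[a-1]$.

\begin{claim}\label{cla4}
$\alpha(D)=a$ and $\delta^0(D)\geq d$.
\end{claim}

\begin{proof}
The set $X\cup Y\cup S\cup\{z\}$ induces a tournament by (C1), and the other vertices are covered by the $a-1$ barriers. So $\alpha(D)\leq a$. The set $\{z\}\cup A_1\cup\cdots\cup A_{a-1}$ is independent and has size $a$.

Each vertex of $X\cup Y$ has in-degree and out-degree at least $r$ by Fact \ref{rot}. Put $W=S\cup\{z\}\cup\bigcup_{i\in[a-1]}V(P_i)$. By (C1)--(C3) and (A2),
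\begin{equation}\label{deg}
\begin{split}
&\text{each vertex of $W$ has at least $2r$ in-neighbours and $2r$ out-neighbours in $X\cup Y$,}\\
&\text{each vertex of $A_i\cup B_i$ has $r$ in-neighbours and $r$ out-neighbours in $W$.}
\end{split}
\end{equation}
Hence $\delta^0(D)\geq r\geq d$.
\end{proof}

\begin{claim}\label{cla5}
$D$ is $(2a-2)$-connected.
\end{claim}

\begin{proof}
Clearly $D$ has more than $2a-2$ vertices. Let $F\subseteq V(D)$ with $|F|\leq 2a-3$, so that $|F|<r$. By Fact \ref{rot}, each of $X\setminus F$ and $Y\setminus F$ induces a strongly connected tournament, and by (C1) there is an arc from $Y\setminus F$ to $X\setminus F$.

The $a-1$ sets $\{x_i\}\cup V(P_i)\cup\{y_i\}$ and the $a-1$ one-element subsets of $S$ are pairwise disjoint. One of them avoids $F$, and it provides a path from $X\setminus F$ to $Y\setminus F$ in $D\setminus F$. Thus $(X\cup Y)\setminus F$ lies in one strong component of $D\setminus F$. By the first line of (\ref{deg}), this component contains $W\setminus F$. By the second line, it then contains every vertex of $D\setminus F$.
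\end{proof}

\begin{claim}\label{cla6}
$D$ is not Hamiltonian.
\end{claim}

\begin{proof}
Suppose that $C$ is a Hamiltonian cycle of $D$. The vertices of $X\cup Y$ cut $C$ into \textbf{segments}, that is, subpaths with at least one arc whose ends lie in $X\cup Y$ and whose internal vertices do not. Call a segment \textbf{ascending} if it runs from $X$ to $Y$, and \textbf{descending} if it runs from $Y$ to $X$. As $C$ is a cycle, the two kinds occur equally often. There are no arcs between any two of the sets $S\cup\{z\},V(T_1),\ldots,V(T_{a-1})$, so the interior of each segment lies within one of them.

Fix $i\in[a-1]$, and let $\mathcal Q_i$ consist of the non-empty interiors of segments that lie in $T_i$. These are disjoint paths in $T_i$, and they use every arc of $C$ that has both ends in $T_i$. Since $C$ enters $A_i$ and leaves $B_i$, (\ref{closed}) gives $c(\mathcal Q_i)=2$. By Property \ref{weight}(i)--(ii), $\mathcal Q_i$ has no path of weight $-1$ and at least one path of weight $1$. The only arc from $X$ to $T_i$ is $x_is_i$, and the only arc from $T_i$ to $Y$ is $t_iy_i$. So an ascending segment through $T_i$ would have an interior of weight $-1$, while a segment whose interior has weight $1$ is descending. Therefore,
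\begin{equation}\label{updown}
\text{each $T_i$ meets at least one descending segment and no ascending segment.}
\end{equation}

Let $Z$ be the segment that contains $z$. All out-neighbours of $z$ lie in $X$, so $Z$ ends in $X$ and is not ascending. There is no arc from $X$ to $Y$. Together with (\ref{updown}), this shows that every ascending segment contains a vertex of $S$.

The predecessor of $z$ on $C$ lies in $Y\cup S$. If it lies in $Y$, then $Z$ is a descending segment that meets no barrier. By (\ref{updown}), there are then at least $a$ descending segments, and hence at least $a$ ascending segments. If it lies in $S$, then $Z$ contains a vertex of $S$. In that case (\ref{updown}) still gives at least $a-1$ descending segments, and hence at least $a-1$ ascending segments, all different from $Z$.

In both cases, at least $a$ different segments have an internal vertex in $S$. Different segments have disjoint interiors, so this contradicts $|S|=a-1$.
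\end{proof}

Claims \ref{cla4}--\ref{cla6} prove the theorem. \hfill$\square$

\end{document}
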